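\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\Lb}{L_\bullet}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\para}[1]{\medskip\noindent{\it #1.}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\begin{center}
{\Large\bf DELIGNE PAIRINGS AND THE KNUDSEN--MUMFORD\\[4pt] EXPANSION FOR SINGULAR FAMILIES}
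\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X\to B$ be a flat projective morphism of Noetherian schemes of pure relative dimension $n$, and let $L$ be a line bundle on $X$. We prove the Phong--Ross--Sturm formula for the second term of the Knudsen--Mumford expansion with no hypothesis on the singularities of $X$ or $B$ and no positivity of $L$. The canonical bundle is replaced by the dualizing complex, and the formula involves only ordinary Deligne pairings as soon as some reflexive power of the dualizing sheaf is invertible. These are canonical isomorphisms of line bundles, with no torsion discarded. For very ample $L$ we also compute the lower terms, with rational coefficients, under a bound on the non-lci locus which we show to be sharp. As a corollary, the CM bundle is a Deligne pairing on the moduli stacks of stable varieties and of K-semistable Fano varieties, including their non-reduced structure.
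\end{abstract}

\section{Introduction}

Let $\pi:X\to B$ be a flat morphism of Noetherian schemes which is projective locally on $B$, and whose fibers are nonempty of pure dimension $n$. We call such a morphism a {\it family}. To a line bundle $L$ on $X$ are attached the Knudsen--Mumford line bundles $\lambda_0,\dots,\lambda_{n+1}$ on $B$, which satisfy
\begin{equation}\label{KM}
\det R\pi_*(L^k)\ \cong\ \lambda_{n+1}^{\binom{k}{n+1}}\otimes\lambda_n^{\binom kn}\otimes\cdots\otimes\lambda_0 .
\end{equation}
For every family, $\lambda_{n+1}$ is the Deligne pairing $\LA L,\dots,L\RA$; see \cite{KM,Zh,Duc}. The next term was found by Deligne \cite{Del} for curves, and by Phong, Ross and Sturm \cite{PRS} in all dimensions. They prove that
\begin{equation}\label{PRS}
\lambda_n^2\ \cong\ \LA L^nK^{-1},L,\dots,L\RA
\end{equation}
when $X$ and $B$ are smooth varieties, $L$ is very ample on the fibers and $K=K_{X/B}$. They also note that their argument applies to relative complete intersections. More recently, Eriksson and Freixas i Montplet \cite{EF2} have computed all the $\lambda_r$, as $\Q$-line bundles, when $\pi$ is a local complete intersection (lci).

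The families which occur in moduli theory are usually not lci, and their bases need not be reduced. In this setting there are intersection-theoretic versions of (\ref{PRS}), due to Wang \cite{W} and Odaka \cite{O} for test configurations, and to Patakfalvi--Xu \cite{PX} and Codogni--Patakfalvi \cite{CP} over normal bases. These are equalities of numbers or of rational divisor classes. They provide no canonical isomorphism, and they do not see torsion in the Picard group or nilpotents in the base.

Our first result removes the hypotheses from (\ref{PRS}). Let $K=\pi^!\cO_B[-n]$ be the relative dualizing complex, let $\omega=\mathcal H^0(K)$, and let $\omega^{[m]}$ be the double dual of $\omega^{\otimes m}$. For a complex $F$ which is perfect relative to $B$, put
\begin{equation}\label{pair}
\LA F,L_1,\dots,L_n\RA=\det R\pi_*\big((F-\cO)(L_1-\cO)\cdots(L_n-\cO)\big).
\end{equation}
When $F$ is a line bundle, this is the Deligne pairing, by Ducrot \cite{Duc}.

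\begin{theorem}\label{main}
Let $\pi:X\to B$ be a family of relative dimension $n\ge0$, and let $L,L_1,\dots,L_n$ be arbitrary line bundles on $X$.
\begin{enumerate}
\item The pairing $\LA K,L_1,\dots,L_n\RA$ is multiplicative in each $L_i$, and there is a canonical isomorphism, compatible with every base change,
\begin{equation}\label{iso1}
\lambda_n^2\ \cong\ \LA L,\dots,L\RA^{n}\otimes\LA K,L,\dots,L\RA^{-1}.
\end{equation}
\item Suppose that $M=\omega^{[m]}$ is invertible for some $m\ge1$. Then there are canonical isomorphisms $\LA K,L_1,\dots,L_n\RA^m\cong\LA M,L_1,\dots,L_n\RA$ and
\begin{equation}\label{iso2}
\lambda_n^{2m}\ \cong\ \LA L^{mn}M^{-1},L,\dots,L\RA .
\end{equation}
They are compatible with every base change which commutes with the formation of $\omega^{[m]}$.
\end{enumerate}
\end{theorem}

\para{Remark 1} The only hypothesis in part 2 is the one needed to write down the right side of (\ref{iso2}). The fibers may be non-reduced or fail to be Cohen--Macaulay, the base may be non-reduced, and the residue characteristics may divide $m$. For $m=1$ we recover (\ref{PRS}).

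\para{Remark 2} Part 1 is a short consequence of Grothendieck duality and the theorem of the cube, along the lines of Deligne's treatment of curves. Most of the work goes into part 2. It rests on Theorem \ref{mult} below, which says that (\ref{pair}) is multiplicative in $F$ even when $F$ is invertible only outside a small set.

\medskip
We turn to the lower terms. Call a closed set $Z\subset X$ {\it $r$-small} if
\begin{equation}\label{small}
\dim Z_b\le r-2\ \text{ when }\depth\cO_{B,b}=0,\qquad
\dim Z_b\le r-1\ \text{ when }\depth\cO_{B,b}=1,
\end{equation}
where $\dim\emptyset=-\infty$. Conditions of this kind go back to \cite{KM}. We say that $L$ is {\it very ample} if it is the restriction of $\cO(1)$ under a closed immersion of $X$ in the projective bundle of a vector bundle on $B$.

\begin{theorem}\label{lower}
Let $\pi$ be a family, let $L$ be very ample, and let $0\le r\le n$. Suppose that $\pi$ is lci outside an $r$-small set $Z$, and let $T$ be the tangent complex of $X\setminus Z$ over $B$. Then the intersection bundle below is defined, and there is a canonical isomorphism of $\Q$-line bundles
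\begin{equation}\label{iso3}
\lambda_r\ \cong\ \big\LA (e^{c_1(L)}-1)^r\,\td(T)\big\RA_{X/B},
\end{equation}
compatible with every base change under which $Z$ stays $r$-small.

If the second inequality in (\ref{small}) is relaxed by one, or the first when $r\ge1$, then $\lambda_r$ is no longer determined by $X\setminus Z\to B$ and $L|_{X\setminus Z}$.
\end{theorem}

\para{Remark 3} Since $T$ need not extend to $X$, the right side of (\ref{iso3}) requires a definition. It is given in \S7, and it agrees with Elkik's intersection bundle \cite{El} when $T$ does extend. The proof applies the theorem of \cite{EF2} to linear sections of $X$. This is why Theorem \ref{lower}, unlike Theorem \ref{main}, has rational coefficients and assumes very ampleness.

\para{Remark 4} If the fibers have isolated singularities, Theorem \ref{lower} gives $\lambda_r$ for all $r\ge2$. If they have canonical singularities in characteristic zero, they are lci in codimension two, and it gives the third term:
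\[
\lambda_{n-1}^{24}\cong\big\LA\big(2c_1(T)^2+2c_2(T)+6(n-1)c_1(T)\ell+(n-1)(3n-2)\ell^2\big)\ell^{n-1}\big\RA,\qquad \ell=c_1(L).
\]

We now give three applications. Let $L$ be relatively ample, with Hilbert polynomial $a_0k^n+a_1k^{n-1}+\cdots$, and put $\mu=2a_1/a_0$. The CM bundle of Paul--Tian \cite{PT} is
\[
\eta_{\rm CM}=\lambda_{n+1}^{\mu+n(n+1)}\otimes\lambda_n^{-2(n+1)} .
\]
If $\mu$ is not an integer, formulas involving it are to be raised to its denominator. The first application extends \cite[Corollary 1]{PRS} to all families.

\begin{corollary}\label{c1}
There is a canonical isomorphism $\eta_{\rm CM}\cong\LA L,\dots,L\RA^\mu\otimes\LA K,L,\dots,L\RA^{n+1}$, compatible with every base change.
\end{corollary}

\begin{corollary}\label{c2}
Suppose that $\omega^{[m]}$ is invertible, and that $L=(\omega^{[m]})^{\epsilon}$ is relatively ample, where $\epsilon=\pm1$. Then there are canonical isomorphisms
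\[
\lambda_n^{2m}\cong\lambda_{n+1}^{mn-\epsilon},\qquad \eta_{\rm CM}^m\cong\LA L,\dots,L\RA^{\epsilon}.
\]
In particular, these hold on the moduli stacks of KSBA-stable varieties and of K-semistable Fano varieties of given dimension and volume, for $m$ sufficiently divisible.
\end{corollary}

The last application concerns pairs, where neither the canonical class nor the boundary need be $\Q$-Cartier.

\begin{corollary}\label{c3}
Let $D_1,\dots,D_k\subset X$ be closed subschemes which are families of relative dimension $n-1$. Suppose that outside an $n$-small set $\pi$ is Gorenstein, the $D_a$ are Cartier divisors, and $\omega^m(\sum m_aD_a)$ is identified with the restriction of a line bundle $M$ on $X$. Then, canonically and for every line bundle $L$,
\[
\LA M,L,\dots,L\RA_{X/B}\cong(\lambda_{n+1}^n\otimes\lambda_n^{-2})^m\otimes\bigotimes_a\LA L,\dots,L\RA_{D_a/B}^{m_a}.
\]
\end{corollary}

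As in \cite{PRS}, the proofs cut $X$ down by sections. We do not ask that the intersections be smooth, and for Theorem \ref{main} we do not even ask that they be flat. We work on the space of all sections, where the bad choices form a set of depth at least two, and we extend across this set. The idea of such an extension is due to Knudsen and Mumford \cite{KM}.

\section{Review of determinants and Deligne pairings}

All schemes are Noetherian. A complex $F$ on $X$ is {\it $B$-perfect} if it has bounded coherent cohomology and finite Tor-dimension over $B$. An example is a coherent sheaf which is flat over $B$. For such $F$ the complex $R\pi_*F$ is perfect, and we write $\lambda(F)=\det R\pi_*F$. This line bundle commutes with base change and is multiplicative in exact sequences. It satisfies $\lambda(F\otimes\pi^*N)\cong\lambda(F)\otimes N^{\chi(F)}$ for a line bundle $N$ on $B$ \cite{KM}.

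For line bundles $\Lb=(L_1,\dots,L_r)$, put $L_I=\bigotimes_{i\in I}L_i$ and
\[
[F;L_1,\dots,L_r]=\bigotimes_{I\subset\{1,\dots,r\}}\lambda(F\otimes L_I)^{(-1)^{r-|I|}} .
\]
Then $\lambda_r=[\cO;L,\dots,L]$ with $r$ entries $L$, and (\ref{pair}) means $[F;\Lb]\otimes[\cO;\Lb]^{-1}$. By \cite{Duc} (see also \cite[Appendix A]{BE}), the Deligne pairing $\LA L_0,\dots,L_n\RA$ is $[\cO;L_0,\dots,L_n]$. Cancelling equal factors gives
\begin{align}
[F\otimes N;\Lb]&\cong[F;\Lb]\otimes[F;N,\Lb],\label{tw}\\
[F;NN',\Lb]&\cong[F;N,\Lb]\otimes[F;N',\Lb]\otimes[F;N,N',\Lb]\label{add}
\end{align}
for line bundles $N,N'$ on $X$.

We use the following facts from duality theory \cite[Duality for Schemes]{St}. The complex $K$ is $B$-perfect and commutes with base change. On the open set where the fibers are Cohen--Macaulay, $K=\omega$ is a flat sheaf which restricts to the canonical sheaf of each fiber. On the open set where they are Gorenstein, it is a line bundle. For a line bundle $N$, the complex $R\pi_*(K\otimes N^{-1})[n]$ is dual to $R\pi_*N$, compatibly with base change. Hence
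\begin{equation}\label{dual}
\lambda(K\otimes N^{-1})\cong\lambda(N)^{(-1)^{n+1}} .
\end{equation}

Finally we recall virtual objects \cite{Del,TT,MTW}. For a $B$-scheme $S$ and a closed set $C\subset X_S$, let $\cV_C$ be the fundamental groupoid of the $K$-theory space of perfect complexes on $X_S$ which are acyclic outside $C$. Write $\cV$ when $C=X_S$. This is a Picard groupoid, whose law we write additively, and it is the universal target of determinant functors on these complexes. We need four of its properties.
\begin{itemize}
\item It is unchanged if $X_S$ is replaced by an open neighborhood of $C$, and $\cV_\emptyset$ is trivial.
\item Tensor product induces biadditive functors $\cV_C\times\cV_{C'}\to\cV_{C\cap C'}$, compatible with base change and with enlarging the supports.
\item For $B$-perfect $F$, the rule $G\mapsto\lambda(F\otimes G)$ extends to an additive functor from $\cV$ to graded line bundles on $S$, compatible with base change.
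\item A map of line bundles $s:H\to L$ has a cone $c(s)$, supported on the zero set of $s$, with an isomorphism $L\cong c(s)+H$ in $\cV$. If $u:H'\to H$ is a second map, then $c(su)\cong c(s)+c(u)$ with supports in the zero set of $su$. The two resulting isomorphisms $L\cong c(s)+c(u)+H'$ coincide; this is the associativity axiom for determinant functors.
\end{itemize}
We forget the grading of the determinant. By expanding the product in an order fixed once and for all, we identify $\lambda\big(F\otimes\prod_i(L_i-\cO)\big)$ with $[F;\Lb]$.

\section{A theorem of Bertini type}

Let $A_1,\dots,A_r$ be relatively ample line bundles on $X$. Let $W_i$ be vector bundles on $B$ with surjections $\pi^*W_i\to A_i$. Write $\bP(W_i)$ for the bundle of lines in $W_i$, and let
\[
p:P=\bP(W_1)\times_B\cdots\times_B\bP(W_r)\to B .
\]
On $X_P$ there are tautological sections of the bundles $A_i\otimes\cO_i(1)$. Let $Y\subset X_P$ be their common zero scheme.

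\begin{proposition}\label{bertini}
Let $Z$ be $r$-small. Let $\Sigma$ be the set of $q\in P$ such that $Y_q$ meets $Z$ or has dimension greater than $\max(n-r,0)$. Then $\Sigma$ is closed, and $\depth\cO_{P,q}\ge2$ for all $q\in\Sigma$.
\end{proposition}

\noindent{\it Proof.} The set $\Sigma$ is closed because $Y$ is proper over $P$. If $q$ lies over $b$, then
\[
\depth\cO_{P,q}=\depth\cO_{B,b}+\dim\cO_{P_b,q}.
\]
So we may assume that $\depth\cO_{B,b}\le1$, and we must bound the codimension of $\Sigma_b$ in $P_b$. Put $d=\dim P_b$.

The part of $Y$ lying over $Z_b$ is a bundle of products of hyperplanes over $Z_b$, so its dimension is at most $d+\dim Z_b-r$. Its image in $P_b$ therefore has codimension at least $r-\dim Z_b$. By (\ref{small}), this is at least $2-\depth\cO_{B,b}$.

For the condition on $\dim Y_q$, we may discard sections and assume $r\le n$. Let $X'$ be an irreducible component of $X_b$, and let $I$ be the part of $Y$ lying over $X'$. Then $I$ is irreducible of dimension $d+n-r$. Since the $A_i$ are ample and generated by the $W_i$, the general fiber of $I\to P_b$ is nonempty of dimension $n-r$. The points of $I$ at which the fiber has larger dimension thus form a proper closed subset. Its image in $P_b$ has dimension at most $(d+n-r-1)-(n-r+1)=d-2$. This proves the proposition.

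\medskip
Suppose that $P^\circ\subset P$ is open, and that all points outside it have depth at least two. Then sections of line bundles extend uniquely from $P^\circ$ to $P$ \cite[5.10.5]{EGA}. Since $p_*\cO_P=\cO_B$, we obtain the following principle.
\begin{equation}\label{hartogs}
\text{\it A generator of $p^*\cM$ on $P^\circ$ comes from a unique generator of $\cM$ on $B$.}
\end{equation}
Here $\cM$ is any line bundle on $B$.

The next proposition applies this principle to line bundles which need not have sections. Fix $r\ge n$ and an $r$-small set $Z$. Call a closed set $C\subset X_S$ {\it admissible} if it has finite fibers over $S$ and is disjoint from $Z_S$. Fix $B$-perfect complexes $F_a$ and integers $m_a$, and put
\[
\Phi(G)=\bigotimes_a\lambda(F_a\otimes G)^{m_a}.
\]

\begin{proposition}\label{move}
Suppose we are given a generator $\tau(G)$ of $\Phi(G)$ for every $S$, every admissible $C$ and every $G\in\cV_C$. Suppose that these are compatible with isomorphisms in $\cV_C$, with enlarging $C$, and with base change. Then, for arbitrary line bundles $L_1,\dots,L_r$ on $X$, the bundle
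\[
\cM=\bigotimes_a[F_a;L_1,\dots,L_r]^{m_a}
\]
has a canonical generator. It is compatible with every base change under which $Z$ stays $r$-small.
\end{proposition}

\noindent{\it Proof.} We proceed in three steps.

\step{1} A {\it fraction} for a line bundle $L$ on $X_S$ is a triple $\sigma=(H,s,t)$, where $H$ is a line bundle and $s:H\to L$, $t:H\to\cO$ are arbitrary maps. Let $D(\sigma)$ be the union of the zero sets of $s$ and $t$. Define $G(\sigma)\in\cV_{D(\sigma)}$, up to unique isomorphism, by
\begin{equation}\label{frac}
G(\sigma)+c(t)\cong c(s).
\end{equation}
Adding $H$ to (\ref{frac}) gives an isomorphism $G(\sigma)\cong L-\cO$ in $\cV$.

For a map of line bundles $u:H'\to H$, put $u\sigma=(H',su,tu)$. Adding $c(u)$ to (\ref{frac}) gives an isomorphism $G(\sigma)\cong G(u\sigma)$ in $\cV_{D(u\sigma)}$. By associativity, it commutes with the two isomorphisms to $L-\cO$.

Now let $\sigma=(\sigma_1,\dots,\sigma_r)$ be fractions for the pullbacks of $L_1,\dots,L_r$ to $X_S$. The product $\prod G(\sigma_i)$ is supported on $C(\sigma)=\bigcap D(\sigma_i)$, and in $\cV$ it is identified with $\prod(L_i-\cO)$. If $C(\sigma)$ is admissible, then $\tau(\prod G(\sigma_i))$ therefore defines a generator $\tau_\sigma$ of $\cM_S$. This generator commutes with base change. Let $u\sigma=(u_1\sigma_1,\dots,u_r\sigma_r)$. The product of the isomorphisms $G(\sigma_i)\cong G(u_i\sigma_i)$ is an isomorphism in $\cV_{C(u\sigma)}$, so
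\begin{equation}\label{cancel}
\tau_{u\sigma}=\tau_\sigma\qquad\text{whenever $C(u\sigma)$ is admissible.}
\end{equation}

\step{2} Suppose that $B$ is affine and $X$ is projective over it. Choose $A$ such that $A$ and all the $AL_i$ are very ample. Choose free modules $W_i$ of finite rank, with maps to $H^0(AL_i)$ and to $H^0(A)$ whose images generate $AL_i$ and $A$. On $P=\prod\bP(W_i)$ we obtain tautological fractions $\sigma_i$, with $H_i=A^{-1}\otimes\cO_i(-1)$.

The set $C(\sigma)$ is the union of $2^r$ common zero sets, obtained by choosing $s_i$ or $t_i$ for each $i$. Proposition \ref{bertini} applies to each of them. Thus $C(\sigma)$ is admissible over an open set $P^\circ$ whose complement consists of points of depth at least two. By (\ref{hartogs}), $\tau_\sigma$ comes from a unique generator $\tau_{A,W}$ of $\cM$.

\step{3} We show that $\tau_{A,W}$ is independent of the choices. Two choices $W_i,W_i'$ are both contained in $W_i\oplus W_i'$. The tautological fractions for the sum restrict to those for each summand. So $\tau_{A,W}$ does not depend on $W$, and we denote it by $\tau_A$.

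Let $A'$ be a second choice for $A$, generated by a free module $W'$ of sections. Over $P'=P\times_B\bP(W')^r$, the $i$-th copy of $\bP(W')$ provides a tautological map
\[
u_i:H_i\otimes A'^{-1}\otimes\cO'_i(-1)\to H_i .
\]
The system $u\sigma$ is the pullback, by the Segre maps, of the tautological system for $AA'$ and the modules $W_i\otimes W'$. The set $C(u\sigma)$ is a union of $3^r$ common zero sets. Each is pulled back, by a smooth projection, from a parameter space as in Proposition \ref{bertini}. So $C(u\sigma)$ is admissible outside a closed subset of $P'$ whose points have depth at least two. Off this subset, (\ref{cancel}) shows that $\tau_{AA'}$ and $\tau_A$ have the same pullback. By (\ref{hartogs}), $\tau_{AA'}=\tau_A$. By symmetry, $\tau_{A'}=\tau_A$.

The local generators therefore glue over an arbitrary $B$. If $Z$ stays $r$-small under $B'\to B$, then the data of Step 2 pull back to data of the same kind over $B'$. This gives the compatibility with base change and completes the proof.

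\section{Formula for the first two terms}

In this section we prove part 1 of Theorem \ref{main}. We first apply Proposition \ref{move} with $Z=X$ and $r=n+2$. The only admissible set is empty, so $\tau$ is supplied by the triviality of $\cV_\emptyset$. We obtain the theorem of the cube (compare \cite{KM,Duc}) in the form
\begin{equation}\label{cube}
[F;L_1,\dots,L_{n+2}]\cong\cO_B ,
\end{equation}
for every $B$-perfect $F$, compatibly with every base change.

Since $x^k\equiv\sum_{r\le n+1}\binom kr(x-1)^r$ modulo $(x-1)^{n+2}$ in $\Z[x,x^{-1}]$, this yields (\ref{KM}) for all $k\in\Z$. By (\ref{add}), it shows that the Deligne pairing is multiplicative in each entry. By (\ref{tw}), it shows that
\begin{equation}\label{top}
[F\otimes N;L_0,\dots,L_n]\cong[F;L_0,\dots,L_n]
\end{equation}
for every line bundle $N$.

Now let $\Lb=(L_1,\dots,L_r)$ and $N=L_1\cdots L_r$. If $J$ is the complement of $I$, then $L_I^{-1}=N^{-1}L_J$. Applying (\ref{dual}) to each factor of $[K;\Lb]$ thus gives
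\begin{equation}\label{refl}
[K;\Lb]\cong[N^{-1};\Lb]^{(-1)^{n+r+1}} .
\end{equation}

Take $r=n+1$. Then (\ref{refl}) and (\ref{top}) give $[K;\Lb]\cong[\cO;\Lb]$. Hence, when we apply (\ref{add}) to $F=K$ and to $F=\cO$ with $n$ entries, the last factors agree. They cancel in $\LA K,L_1,\dots,L_n\RA$, which is therefore multiplicative in each $L_i$.

Take $r=n$. By (\ref{tw}) and (\ref{top}),
\[
[\cO;\Lb]\cong[N^{-1};\Lb]\otimes[N^{-1};N,\Lb]\cong[N^{-1};\Lb]\otimes\LA N,\Lb\RA .
\]
By (\ref{refl}), the factor $[N^{-1};\Lb]$ is $[K;\Lb]^{-1}$. Multiplying by $[\cO;\Lb]$, we obtain
\[
[\cO;L_1,\dots,L_n]^2\cong\LA L_1\cdots L_n,L_1,\dots,L_n\RA\otimes\LA K,L_1,\dots,L_n\RA^{-1}.
\]
Setting all $L_i=L$ gives (\ref{iso1}). Each isomorphism we have used commutes with base change, so part 1 is proved.

\section{Relative dimension zero}

Let $U\subset X$ be open. Let $F_1,\dots,F_k$ be $B$-perfect complexes whose restrictions to $U$ are line bundles, placed in degree zero. Suppose we are given integers $m_a$ and a generator
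\[
\theta\ \text{ of }\ \bigotimes_a(F_a|_U)^{m_a}.
\]
The following lemma expresses the multiplicativity of the norm, for virtual objects with finite support.

\begin{lemma}\label{norm}
Let $C\subset X_S$ be closed, contained in $U_S$, and with finite fibers over $S$. For $G\in\cV_C$, the line bundle
\[
\Phi(G)=\bigotimes_a\big(\lambda(F_a\otimes G)\otimes\lambda(G)^{-1}\big)^{m_a}
\]
has a canonical generator $\tau(G)$. It is compatible with isomorphisms in $\cV_C$, with enlarging $C$, and with base change.
\end{lemma}

\noindent{\it Proof.} We work locally on $S$. A fiber of $C$ is a finite set, so it lies in an affine open subset of $U_S$. A line bundle on an affine scheme is trivial near any finite set. Since $C$ is proper over $S$, after shrinking $S$ we can therefore find generators $e_a$ of the $F_a$ on a neighborhood of $C$.

Multiplication by $e_a$ is an isomorphism between the functors $G\mapsto G$ and $G\mapsto F_a\otimes G$ on perfect complexes supported on $C$. It induces isomorphisms
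\[
[e_a]:\lambda(G)\to\lambda(F_a\otimes G),
\]
natural in $G\in\cV_C$. In the same way, a unit $u$ defined near $C$ acts on $\lambda(G)$ by a unit $N_G(u)$ of $\cO_S$. By composition of these functorial maps,
\[
N_G(uu')=N_G(u)N_G(u'),\qquad [ue_a]=N_G(u)[e_a].
\]
Write $\bigotimes e_a^{m_a}=v\theta$, where $v$ is a unit near $C$, and define
\[
\tau(G)=N_G(v)^{-1}\bigotimes_a[e_a]^{m_a}.
\]
If each $e_a$ is replaced by $u_ae_a$, then $v$ is multiplied by $\prod u_a^{m_a}$, and $\tau(G)$ is unchanged. So the local definitions glue. The compatibilities hold for $[e_a]$ and for $N_G$, and hence for $\tau$. This proves the lemma.

\section{Arbitrary relative dimension}

Combining Lemma \ref{norm} with Proposition \ref{move} for $r=n$, we obtain:

\begin{theorem}\label{mult}
Let $Z$ be $n$-small, and let $F_a$ be $B$-perfect complexes which are line bundles on $U=X\setminus Z$. For arbitrary line bundles $L_1,\dots,L_n$ on $X$, a generator of $\bigotimes(F_a|_U)^{m_a}$ determines a canonical isomorphism
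\[
\bigotimes_a\LA F_a,L_1,\dots,L_n\RA^{m_a}\cong\cO_B .
\]
It is compatible with every base change under which $Z$ stays $n$-small.
\end{theorem}

To deduce part 2 of Theorem \ref{main}, we show that its hypothesis already forces the singularities to be small.

\begin{lemma}\label{auto}
If $\omega^{[m]}$ is invertible for some $m\ge1$, then the set $Z$ of points where $\pi$ is not Gorenstein is $n$-small.
\end{lemma}

\noindent{\it Proof.} Let $x\in X$ lie over $b$. Put $R=\cO_{X,x}$ and $d=\depth\cO_{B,b}$. By flatness,
\begin{equation}\label{depth}
\depth R=d+\depth\cO_{X_b,x}.
\end{equation}
We claim that $\pi$ is Gorenstein at $x$ if $\depth R\le1$. Granting this, let $x$ be a generic point of $Z_b$. Then $2\le d+\dim\cO_{X_b,x}=d+n-\dim\overline{\{x\}}$, where the closure is taken in $X_b$. This is (\ref{small}) for $r=n$. So assume that $\depth R\le1$.

We first show that $R$ is a direct summand of $\omega_x$. Let $N=\omega_x^{\otimes m}$, so that $N^{**}\cong R$. The module $N^*$ is a nonzero direct summand of $N^{***}\cong R$, so it is free of rank one. Let $\phi:N\to R$ generate it, and let $I$ be the image of $\phi$. The restriction map $\Hom(R,R)\to\Hom(I,R)$ is then bijective, and so
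\[
\Hom(R/I,R)=\Ext^1(R/I,R)=0 .
\]
Since $\depth R\le1$, this forces $I=R$. Thus $\phi(w_1\otimes\cdots\otimes w_m)$ is a unit for suitable $w_i\in\omega_x$. The map $w\mapsto\phi(w\otimes w_2\otimes\cdots\otimes w_m)$ is a surjection $\omega_x\to R$, which splits.

Next we show that $X_b$ is Cohen--Macaulay at $x$. Localize $B$ at $b$. Choose $n+1$ sections of an ample line bundle with no common zero on $X_b$. They define a finite map $f:X\to\bP^n_B$, and by duality
\[
f_*\omega=\mathcal Hom(f_*\cO_X,\omega_{\bP^n_B/B}).
\]
Let $y=f(x)$. Since $X_b$ has pure dimension $n$, the local ring of $\bP^n_B$ at $y$ has depth $d+\dim\cO_{X_b,x}$. The dual of a finite module has depth at least the minimum of $2$ and the depth of the ring. Also, the depth of $(f_*\omega)_y$ is the minimum of the depths of $\omega$ at the points above $y$. As $R$ is a summand of $\omega_x$, we conclude that
\[
\depth R\ge\depth\omega_x\ge\min(2,\ d+\dim\cO_{X_b,x}).
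\]
Since $\depth R\le1$, comparison with (\ref{depth}) shows that $\cO_{X_b,x}$ is Cohen--Macaulay.

It follows that $\omega_x$ restricts to the canonical module of $\cO_{X_b,x}$. This module has a free summand. It is also indecomposable, because its endomorphism ring is the local ring $\cO_{X_b,x}$. Hence it is free, which proves the claim and the lemma.

\para{Proof of Theorem \ref{main}, part 2} Let $Z$ be as in Lemma \ref{auto}. Outside $Z$, the complex $K$ is a line bundle and $M=K^m$. Theorem \ref{mult}, applied to $K$ and $M$ with exponents $m$ and $-1$, gives
\[
\LA K,L_1,\dots,L_n\RA^m\cong\LA M,L_1,\dots,L_n\RA .
\]
Substituting this in the $m$-th power of (\ref{iso1}) gives (\ref{iso2}). The formation of $Z$ commutes with base change. If that of $\omega^{[m]}$ does too, then $Z$ stays $n$-small by Lemma \ref{auto}, and the isomorphisms are compatible with the base change. This completes the proof of Theorem \ref{main}.

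\section{Formula for the lower terms}

We first state the results which we quote. Let $f:Y\to S$ be a family of relative dimension $e$. Let $Q$ be a rational power series in the Chern classes of bounded complexes of vector bundles on $Y$. By \cite{El,EF1}, the part of $Q$ of degree $e+1$ defines a $\Q$-line bundle $\LA Q\RA_{Y/S}$. It is additive in $Q$, it respects the Whitney formula, and for a product of first Chern classes it is the Deligne pairing. The construction commutes with base change, as do the following canonical isomorphisms.
\begin{itemize}
\item[(a)] If $Q$ has degree $e$ and $N$ is a line bundle on $S$, then $\LA Q\,c_1(f^*N)\RA\cong N^{\int Q}$. Here $\int Q$ is the degree of $Q$ on the fibers \cite{EF1}.
\item[(b)] Suppose that $Y$ is the zero scheme of a regular section of a bundle $\cE$ of rank $r$ on a family $Y'\to S$. Then $\LA Q\RA_{Y/S}\cong\LA Q\,c_r(\cE)\RA_{Y'/S}$ for $Q$ defined on $Y'$ \cite{EF1}.
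\item[(c)] If $f$ is lci and $E$ is a vector bundle, then $\det Rf_*E\cong\LA\ch(E)\td(T_f)\RA_{Y/S}$ as $\Q$-line bundles \cite[Theorem A]{EF2}.
\end{itemize}

Now let $\pi$, $r$, $Z$, $T$ be as in Theorem \ref{lower}, with $B$ connected, and put $U=X\setminus Z$. Let $L_1,\dots,L_r$ be very ample, with immersions given by $\pi^*W_i\to L_i$. Form $P$, $Y$ and $P^\circ=P\setminus\Sigma$ as in Proposition \ref{bertini}. From now on $Y$ denotes the part lying over $P^\circ$. It is contained in $U\times_BP^\circ$, and it is the zero scheme of a section of
\[
\cE=\bigoplus_iL_i\otimes\cO_i(1).
\]
The fibers of $U$ are Cohen--Macaulay, and this section cuts them in codimension $r$. So the section is regular, and $Y\to P^\circ$ is an lci family of relative dimension $n-r$. Its tangent complex $T_Y$ sits in an exact triangle
\begin{equation}\label{tri}
T_Y\to T|_Y\to\cE|_Y .
\end{equation}
Put $\ell_i=c_1(L_i)$ and $h_i=c_1(\cO_i(1))$. For $a\in\Q^r$, write $\cO(a)=\bigotimes\cO_i(a_i)$.

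Let $Q$ be a polynomial of degree $n-r+1$ in the Chern classes of $T$ and of vector bundles on $X$. We say that $\LA Q\,\ell_1\cdots\ell_r\RA_{X/B}$ {\it is defined}, and equals the $\Q$-line bundle $\cM$ on $B$, if there is an isomorphism
\begin{equation}\label{desc}
\LA Q\RA_{Y/P^\circ}\cong p^*\cM\otimes\cO(a)
\end{equation}
for some $a$. An isomorphism between two bundles of the form on the right extends to $P$. It thus forces the exponents $a$ to agree, and it comes from $B$ by (\ref{hartogs}). So $\cM$, together with (\ref{desc}), is unique up to a unique isomorphism.

This definition extends the usual one. Indeed, suppose that $T$ extends to a bounded complex of vector bundles on $X$. By (b), the left side of (\ref{desc}) is $\LA Q\prod(\ell_i+h_i)\RA_{X_{P^\circ}/P^\circ}$. By (a), the terms containing some $h_i$ contribute a bundle $\cO(a)$. Thus $\cM$ is Elkik's bundle $\LA Q\,\ell_1\cdots\ell_r\RA_{X/B}$.

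We prove the following more general form of (\ref{iso3}).

\begin{theorem}\label{mixed}
Let $E$ be a vector bundle on $X$, and let $Q$ be the part of degree $n-r+1$ of
\[
\ch(E)\,\td(T)\prod_{i=1}^r\frac{e^{\ell_i}-1}{\ell_i}.
\]
Then $\LA Q\,\ell_1\cdots\ell_r\RA_{X/B}$ is defined, and it is canonically isomorphic to $[E;L_1,\dots,L_r]$.
\end{theorem}

\noindent{\it Proof.} We compute the determinant of the cohomology $\Lambda$ of $(E\otimes\det\cE)|_Y$ over $P^\circ$ in two ways. The Koszul resolution and the projection formula give
\begin{equation}\label{kos}
\Lambda\cong[E;L_1\otimes\cO_1(1),\dots,L_r\otimes\cO_r(1)]\cong p^*[E;L_1,\dots,L_r]\otimes\cO(a')
\end{equation}
for some $a'$. On the other hand, put $y_i=\ell_i+h_i$. Then $\ch(\det\cE)\td(\cE)^{-1}=\prod(e^{y_i}-1)/y_i$. So (c) and (\ref{tri}) give
\[
\Lambda\cong\Big\LA\ch(E)\,\td(T)\prod_i\frac{e^{y_i}-1}{y_i}\Big\RA_{Y/P^\circ}.
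\]
The terms of degree $n-r+1$ which contain no $h_i$ add up to $Q$. By (a), the others contribute a bundle $\cO(a'')$; the exponents are constant because $P^\circ$ is connected. Comparing with (\ref{kos}), we obtain (\ref{desc}) with $\cM=[E;L_1,\dots,L_r]$.

All these isomorphisms commute with base change. In particular, those obtained from $W_i\oplus W_i'$ restrict to those obtained from $W_i$ and from $W_i'$. So the result does not depend on the immersions. This proves Theorem \ref{mixed}.

\medskip
Taking $E=\cO$ and $L_i=L$ gives (\ref{iso3}).

\para{Remark 5} Suppose that $T$ extends to $X$ as above, and let $L$ be an arbitrary line bundle. Let $A$ be such that $A$ and $AL$ are very ample. We have $L-1=A^{-1}\big((AL-1)-(A-1)\big)$. Hence Theorem \ref{mixed}, with $E=A^{-r}$ and $L_i\in\{A,AL\}$, gives (\ref{iso3}) for $L$ as well. We do not prove that this isomorphism is independent of $A$.

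\medskip
It remains to show that (\ref{small}) is sharp. Over a field, let $B=\bP^1$, $X_0=\bP^n\times B$ and $L=\cO(1,1)$. Let $Z$ be one of the linear subvarieties
\[
\bP^{r-1}\times B\quad(r\ge1),\qquad\qquad\bP^r\times\{b\}.
\]
The first exceeds the first bound in (\ref{small}) by one. The second exceeds the second bound by one. Let $X$ and $X'$ be the spectra over $X_0$ of the algebras
\[
\cO\oplus\varepsilon\cO\qquad\text{and}\qquad\cO\oplus\varepsilon I_Z,\qquad\varepsilon^2=0 .
\]
Both are families over $B$, since the algebras are torsion-free over $B$. The pullback of $L$ is very ample on both, since $I_Z\otimes L$ is relatively generated. Outside $Z$, the two polarized families are isomorphic and lci. However,
\[
\lambda_r(X)\otimes\lambda_r(X')^{-1}\cong[\cO_Z;L,\dots,L],
\]
with $r$ entries $L$. The degree of $\lambda(\cO_Z\otimes L^k)$ is $k\binom{k+r-1}{r-1}$ in the first case and $\binom{k+r}{r}$ in the second. The $r$-th differences of these polynomials are $r$ and $1$. So $\lambda_r(X)$ and $\lambda_r(X')$ have different degrees. This completes the proof of Theorem \ref{lower}.

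\section{The CM line bundle}

In this section we prove the three corollaries. Since $\lambda_{n+1}=\LA L,\dots,L\RA$, we may rewrite (\ref{iso1}) as
\begin{equation}\label{cm}
\lambda_{n+1}^n\otimes\lambda_n^{-2}\cong\LA K,L,\dots,L\RA .
\end{equation}
Substituting this in the definition of $\eta_{\rm CM}$ proves Corollary \ref{c1}.

\para{Proof of Corollary \ref{c2}} The first isomorphism is (\ref{iso2}) with $M=L^\epsilon$. For the second we need the value of $\mu$, and we may assume $n\ge1$. The Hilbert polynomial is locally constant, so we may compute $\mu$ on a geometric fiber over a generic point of $B$. By Lemma \ref{auto}, this fiber is Gorenstein in codimension one. Riemann--Roch on a general complete intersection curve in it gives
\[
\mu=-\frac{n\,(M\cdot L^{n-1})}{m\,(L^n)}=-\frac{\epsilon n}{m}.
\]
By Corollary \ref{c1} and Theorem \ref{main},
\[
\eta_{\rm CM}^m\cong\lambda_{n+1}^{-\epsilon n}\otimes\lambda_{n+1}^{\epsilon(n+1)}=\lambda_{n+1}^\epsilon .
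\]
On the two moduli stacks, $\omega^{[m]}$ is invertible and commutes with base change for $m$ sufficiently divisible \cite{Ko,Xu}. The isomorphisms therefore descend from a smooth atlas.

\para{Proof of Corollary \ref{c3}} The ideal sheaf $I_a$ of $D_a$ is flat over $B$, and hence $B$-perfect. The sequence $0\to I_a\to\cO_X\to\cO_{D_a}\to0$ gives
\[
\LA I_a,L,\dots,L\RA_{X/B}\cong\LA L,\dots,L\RA_{D_a/B}^{-1}.
\]
By hypothesis, $M^{-1}\otimes K^m\otimes\bigotimes I_a^{-m_a}$ is trivialized outside an $n$-small set. The corollary now follows from Theorem \ref{mult} and (\ref{cm}).

\end{document}
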